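\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[textwidth=5.9in,textheight=8.6in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\renewcommand\d{\mathop{}\!\mathrm{d}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Real-rootedness of Kazhdan--Lusztig and $Z$-polynomials\\
of paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a paving matroid of rank $d\geq5$ on at least $Kd$ elements,
where $K$ is an absolute constant. We prove that the Kazhdan--Lusztig
polynomial and the $Z$-polynomial of $M$ are real-rooted whenever its
rank-three contractions have, on average, at least $6d$ times as many lines
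as points. We also obtain real-rootedness whenever $M$ is representable in
characteristic zero. In the other direction, we show that in large rank an
infinite family of Steiner systems for which the same ratio is at most $d/8$
would give paving counterexamples to both real-rootedness conjectures.
\end{abstract}

\section{Introduction}
The Kazhdan--Lusztig polynomial $P_M(t)$ of a matroid was defined by Elias,
Proudfoot and Wakefield~\cite{EPW}, and its companion $Z_M(t)$ by Proudfoot,
Xu and Young~\cite{PXY}. Both have nonnegative coefficients, by the work of
Braden, Huh, Matherne, Proudfoot and Wang~\cite{BHMPW}, and both were
conjectured to have only negative real zeros~\cite{GPY,PXY}. Cheng and
Liu~\cite{CL} showed that $P_M(t)$ can even fail to be unimodal. The problem
is now to find how far real-rootedness extends and what stops it. We study
both questions for paving matroids.

A matroid of rank $d$ is \emph{paving} if all its $(d-1)$-subsets are
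independent. Its hyperplanes then form a design in which every
$(d-1)$-subset lies in exactly one block. It is \emph{sparse paving} if, in
addition, no hyperplane has more than $d$ elements. For sparse paving
matroids, Xie and Z.-R.~Zhang~\cite{XZu} proved that $P_M(t)$ is unimodal.
Real-rootedness in this class was proved by Xie and P.~B.~Zhang~\cite{XZz}
for $Z_M(t)$, and by P.~B.~Zhang~\cite{Zhang} for $P_M(t)$, with computer
verification in ranks at most $16$.

These results concern a one-parameter family of polynomials for each rank
and size. For general paving matroids, the formulas of Ferroni, Nasr and
Vecchi~\cite{FNV} involve one parameter for each hyperplane size, and the
set of feasible parameters is unknown. Cheng and Liu~\cite[Appendix]{CL}
report formal parameters that give nonreal zeros but belong to no matroid.
Our results identify the feature of the design that matters.

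For loopless matroids, the two polynomials are determined by the following
conditions~\cite{PXY,BV}:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $P_M(t)=1$ if $\operatorname{rk}M=0$;
\item $\deg P_M(t)<\operatorname{rk}M/2$ if $\operatorname{rk}M>0$;
\item $Z_M(t)=\sum_F t^{\operatorname{rk}F}P_{M/F}(t)$, summed over all
flats, is palindromic of degree $\operatorname{rk}M$.
\end{enumerate}

Let $M$ be paving of rank $d\geq5$ on $n$ elements. For every $(d-3)$-subset
$F$, the contraction $M/F$ is a simple rank-three matroid on $n-d+3$ points.
Define the \emph{line density} of $M$ by
\[
\delta(M)=\binom n{d-3}^{-1}\sum_{|F|=d-3}
\frac{\#\{\text{lines of }M/F\}}{n-d+3}.
\]
The de Bruijn--Erd\H os theorem gives $\delta(M)\geq1$. The largest value,
$(n-d+2)/2$, is attained by the uniform matroid.

\begin{theo}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $M$ be a
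paving matroid of rank $d\geq5$ on $n\geq Kd$ elements. If $\delta(M)\geq6d$,
then $P_M(t)$ and $Z_M(t)$ have only negative real zeros.
\end{theo}

The same proof applies to the following classes.

\begin{theo}\label{thm:classes}
For a suitable absolute constant $K$, let $M$ be a paving matroid of rank
$d\geq5$ on $n\geq Kd$ elements. Then $P_M(t)$ and $Z_M(t)$ have only
negative real zeros in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $M$ is representable over a field of characteristic zero;
\item every hyperplane has at most $d-2+\sqrt{n/(7d)}$ elements;
\item $M$ has at least six times as many hyperplanes as flats of rank $d-2$.
\end{enumerate}
\end{theo}

For $n\geq Kd$, case (ii) contains all sparse paving matroids, and our proof
uses no computer calculation.

It is natural to ask whether the density hypothesis can be dropped.
A Steiner system $S(d-1,k,n)$ with $k<n$ is a paving matroid all of whose
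hyperplanes have $k$ elements. Its line density is
\begin{equation}\label{eq:steiner-density}
\delta=\frac{n-d+2}{(k-d+2)(k-d+3)}.
\end{equation}

\begin{theo}\label{thm:steiner}
Let $d$ be sufficiently large. Suppose that there are infinitely many
Steiner systems $S(d-1,k,n)$ with $k<n$ and $\delta\leq d/8$. Then some
paving matroid of rank $d$ has a Kazhdan--Lusztig polynomial with nonreal
zeros, and some paving matroid of rank $d$ has a $Z$-polynomial with nonreal
zeros.
\end{theo}

Thus either conjecture for all paving matroids would improve Fisher's bound
$\delta\geq1$, for large Steiner systems, by a factor proportional to $d$.
We know of no such improvement, and of no such systems. The critical block
size in Theorem~\ref{thm:steiner} has order $\sqrt{n/d}$, as in
Theorem~\ref{thm:classes}(ii). We do not settle the conjectures for paving
matroids of small line density, or for $n<Kd$.

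The proof writes $P_M(t)$ as a sum of one uniform polynomial for each
hyperplane and a term that depends only on $n$ and $d$. At the zeros of a
fixed comparison polynomial, all hyperplane terms have the same sign. We
bound them from below and the remaining term from above. This locates all
but two zeros, and a count of hyperplanes shows that the last two are real.
We follow P.~B.~Zhang~\cite{Zhang} in deriving the comparison polynomial from
a Chebyshev polynomial by multiplier sequences, and in treating negative and
positive poles separately. Our comparison polynomial is different, and the
estimates are uniform in the size of the hyperplane.

Section~\ref{sec:formulas} derives the coefficient formulas, and
Section~\ref{sec:comparison} proves the inequalities at the zeros of the
comparison polynomial. Theorems~\ref{thm:main} and~\ref{thm:classes} are
proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:steiner} in
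Section~\ref{sec:steiner}. One monotonicity calculation is deferred to
Appendix~\ref{app:weight}.

\section{Coefficient formulas and recurrences}\label{sec:formulas}
Throughout, $M$ is paving of rank $d$ on $n=m+d$ elements, and $D=d-2$.
For a hyperplane $H$, put $\ell(H)=|H|-D\geq1$. Define $\Gamma_M$ by
\[
Z_M(t)=(1+t)^d\,\Gamma_M\bigl(t/(1+t)^2\bigr).
\]
Its coefficients are nonnegative~\cite{FMSV}, so $Z_M$ has only negative real
zeros if and only if $\Gamma_M$ is real-rooted. We write $P_{m,d}$, $Z_{m,d}$
and $\Gamma_{m,d}$ for the polynomials of the uniform matroid of rank $d$ and
corank $m$.

\subsection{The paving correction}
The following is a convenient form of the relaxation formulas of~\cite{FNV}.

\begin{prop}\label{prop:paving}
For $d\geq3$,
\[
P_M=P_{m,d}+t\Bigl(\sum_H P_{\ell(H),D}-\binom n{d-1}P_{1,D}\Bigr),
\]
and the same identity holds with $\Gamma$ in place of $P$.
\end{prop}
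\begin{proof}
Put $\Psi_M=P_M-t\sum_HP_{\ell(H),D}$ for $d\geq3$, and $\Psi_M=1$ for $d=2$.
The flats of rank at most $d-2$ are the subsets of size at most $d-2$.
Expanding every $Z$-polynomial by its definition gives
\[
Z_M-t\sum_HZ_{\ell(H),D}=t^d+\sum_{|F|\leq d-2}t^{|F|}\Psi_{M/F}.
\]
The left side is invariant under $f(t)\mapsto t^df(1/t)$, and
$\deg\Psi_M<d/2$. By induction on $d$, both $\Psi_M$ and the left side depend
only on $n$ and $d$. Compare with the uniform matroid, which has
$\binom n{d-1}$ hyperplanes, all with $\ell(H)=1$.
\end{proof}

\subsection{Coefficients of uniform matroids}
From now on $d\geq5$ and $m\geq1$. For $i\geq1$, we use the formulas
\begin{align}
[t^i]P_{m,d}&=\frac1{d-i}\binom{m+d}i\sum_{k=0}^{m-1}
\binom{k+i-1}k\binom{d+k-i}{k+i+1} &&(2i<d),\label{eq:uniformP}\\
[t^i]\Gamma_{m,d}&=\frac{d!}{(d-2i)!\,i!\,(i-1)!}\sum_{k=0}^{m-1}
\frac{\binom{d+k}k}{(k+i)(k+i+1)} &&(2i\leq d).\label{eq:uniformG}
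\end{align}
The first is due to Gao, Lu, Xie, Yang and Zhang~\cite{GLXYZ}. The second is
due to Wu, Xie and Zhang; see~\cite[proof of Proposition~2.1]{XZz}.

We treat the two polynomials together, putting
\[
(\Phi,N,e)=
\begin{cases}
(P_M,\ D-1,\ 2)&\text{in case $P$},\\
(\Gamma_M,\ D,\ 0)&\text{in case $\Gamma$},
\end{cases}
\qquad \nu=\frac N2.
\]
Let $\theta=t\,\d/\d t$. For a function $f(j)$, the operator $f(\theta)$
multiplies the coefficient of $t^j$ by $f(j)$. Rational functions are always
taken in lowest terms. Define
\[
B_N(t)=\sum_j\binom{N-j}jt^j,\qquad
\cM_N=\frac1{(\theta+1)!\,(N+e-\theta)!},\qquad C_N=\cM_NB_N,
\]
and put $C=(N+e)!\,C_N$. Then $C=P_{1,D}$ in case $P$, and $C=\Gamma_{1,D}$
in case $\Gamma$.

With the abbreviation $a=D-j$, define for $l\geq1$
\begin{equation}\label{eq:q}
q_l(j)=\sum_{k=0}^{l-1}
\frac{(l-1)!}{k!\,(a+k+1)\cdots(a+l)\,(j+k)(j+k+1)},\qquad
r_l(j)=(a+1)q_l(j).
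\end{equation}
Splitting off the last term gives
\begin{equation}\label{eq:q-rec}
(a+l)q_l=(l-1)q_{l-1}+\frac1{(j+l-1)(j+l)}.
\end{equation}

\begin{prop}\label{prop:symbol}
We have
\begin{equation}\label{eq:symbol}
\Phi=1+t\Bigl(\sum_H\alpha_{\ell(H)}(\theta)-\beta(\theta)\Bigr)C,
\end{equation}
where, in case $P$,
\[
\alpha_l=\binom{D+l}{D+1}j(j+1)r_l(j),\qquad
\beta=\binom n{d-1}\Bigl(\frac j{j+m+1}+(m+1)\,j\,r_{m+1}(j)\Bigr),
\]
and, in case $\Gamma$,
\[
\alpha_l=\sum_{k=0}^{l-1}\binom{D+k}D\frac{j(j+1)}{(j+k)(j+k+1)},\qquad
\beta=d+\sum_{k=1}^m\binom{D+k+1}D\frac{j(j+2k+1)}{(j+k)(j+k+1)}.
\]
In both cases $\alpha_1=1$.
\end{prop}
\begin{proof}
By \eqref{eq:uniformP} and \eqref{eq:uniformG}, the polynomial
$\alpha_l(\theta)C$ is $P_{l,D}$ or $\Gamma_{l,D}$, respectively. By
Proposition~\ref{prop:paving}, it remains to show that the uniform polynomial
of rank $d$ and corank $m$ is $1+t\bigl(\binom n{d-1}-\beta(\theta)\bigr)C$.

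In case $\Gamma$, formula~\eqref{eq:uniformG} gives
\[
\frac{[t^{j+1}]\Gamma_{m,d}}{[t^j]C}
=\sum_{k=1}^m\binom{D+k+1}D\frac{k(k+1)}{(j+k)(j+k+1)},
\]
and we use $\binom n{d-1}=d+\sum_{k=1}^m\binom{D+k+1}D$.

In case $P$, let $\bar q_m$ be obtained from $q_m$ by replacing $(D,j)$ with
$(D+2,j+1)$. Formula~\eqref{eq:uniformP} gives
$[t^{j+1}]P_{m,d}/[t^j]C=\binom n{d-1}m(m+1)a\,\bar q_m$.
Put $Q_m=ma\bar q_m+jr_{m+1}$. By \eqref{eq:q-rec},
\[
Q_0=\frac1{j+1},\qquad
(a+m+1)Q_m=mQ_{m-1}+\frac{ma+j(a+1)}{(j+m)(j+m+1)}.
\]
Induction gives $Q_m=1/(j+m+1)$, which is the required identity.
\end{proof}

\subsection{A positive partial fraction expansion}
In this subsection we are in case $P$, with $D\geq5$ and $l\geq2$. Put
\begin{equation}\label{eq:omega}
J(x)=\int_0^1v^D(1-v)\bigl(1-xv(1-v)\bigr)^{l-1}\d v,\qquad
\omega(x)=-J'(x).
\end{equation}
The polynomial $\omega$ is positive on $[0,1]$. The next lemma is proved in
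Appendix~\ref{app:weight}.

\begin{lem}\label{lem:weight}
The function $x^{D/2+2}\omega(x)$ is nondecreasing on $[0,1]$.
\end{lem}

\begin{lem}\label{lem:partial}
We have
\begin{equation}\label{eq:partial}
r_l(j)=\sum_{k=0}^{l-1}\frac{b_k}{(j+k)(j+l)}+\frac{\omega(1)}{j+l}+R(j),
\qquad R(j)=\int_0^1x^{D+1-j}\omega(x)\d x,
\end{equation}
where
\begin{equation}\label{eq:b}
b_k=(l-k)\,\frac{D+k+1}{D+k+l}\cdot\frac{D+k}{D+2k}
\prod_{i=k+1}^{l-1}\frac i{D+k+i}>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:top}
\sum_kb_k\geq1,\qquad
r_l(\nu)=\frac{\nu+2}{\nu(\nu+l)(\nu+l+1)},\qquad
R(\nu)\leq\frac2{\nu(\nu+l)(\nu+l+1)}.
\end{equation}
\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{eq:q-alt}
q_l(j)=\sum_{i=1}^l\frac{(-1)^{i-1}\,i\,(l-1)!}
{(l-i)!\;j(j+1)\cdots(j+i)\,(a+i)}.
\end{equation}
Indeed, the right side satisfies \eqref{eq:q-rec}, by
$(a+l)-(l-i)=a+i$ and the Chu--Vandermonde identity.

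In the partial fraction expansion of \eqref{eq:q-alt}, the coefficient of
$1/(a+i)$ is
\[
(-1)^{i-1}\binom{l-1}{i-1}\int_0^1v^{D+i-1}(1-v)^i\d v=[x^{i-1}]J(x).
\]
Thus the positive poles of $q_l$ contribute $\int_0^1x^aJ(x)\d x$.
Multiplying by $a+1$ and integrating by parts shows that the positive poles
of $r_l$ contribute $R(j)$.

The other poles are simple and lie at $0,-1,\ldots,-l$. For $k<l$, only the
terms of \eqref{eq:q} with indices $k$ and $k-1$ have a pole at $-k$, and
they give $r_l$ the residue $b_k/(l-k)$. By \eqref{eq:q-alt},
$r_l(j)=j^{-2}+O(j^{-3})$ as $j\to\infty$. Hence \eqref{eq:partial} holds
with some constant in place of $\omega(1)$. Now
\[
R(j)=-\omega(1)j^{-1}-\bigl((D+2)\omega(1)+\omega'(1)\bigr)j^{-2}+O(j^{-3}).
\]
Comparing the coefficients of $j^{-1}$ identifies the constant. Comparing
those of $j^{-2}$ gives
\[
\sum_kb_k=1+(l+D+2)\omega(1)+\omega'(1),
\]
which is at least $1$ by Lemma~\ref{lem:weight}.

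At $j=\nu$ we have $a=\nu+1$, and \eqref{eq:q-rec} gives
$q_l(\nu)=1/\bigl(\nu(\nu+l)(\nu+l+1)\bigr)$ by induction. At this point the
sum over $k$ in \eqref{eq:partial} is at least
$1/\bigl((\nu+l)(\nu+l+1)\bigr)$. The bound on $R(\nu)$ follows.
\end{proof}

\section{The comparison polynomial}\label{sec:comparison}
Throughout this section, $N\geq4$, so that $\nu\geq2$. The comparison
polynomial is
\[
T=C_{N-1},\qquad \deg T=q:=\lfloor(N-1)/2\rfloor.
\]

\subsection{Interlacing}
Let $f$ and $g$ be nonzero real-rooted polynomials with nonnegative
coefficients. Write $f\leq g$ if, for every $k$, the $k$th largest zero of
$f$ is at most the $k$th largest zero of $g$. Missing zeros count as
$-\infty$. This relation is transitive. Write $f\preceq g$ if
$f\leq g\leq tf$; this is the usual interlacing relation. We use the
following standard facts; see~\cite{BB,Branden} and
\cite[Section~2]{Zhang}.
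\begin{enumerate}[label=(I\arabic*),itemsep=2pt]
\item If $f\preceq g_1$ and $f\preceq g_2$, then $f\preceq g_1+g_2$.
\item If $f$ is nonconstant, $0\leq c\leq c'$ and $\zeta\geq\deg f$, then
\[
(\zeta-\theta)f\preceq f\preceq(\theta+c')f\preceq(\theta+c)f.
\]
\item The operators $\theta+c$ for $c\geq0$, and $1/(\theta+k)!$ and
$1/(k-\theta)!$ for integers $k\geq0$, are given by multiplier sequences.
They and their products preserve real-rootedness and $\preceq$. When their
eigenvalues are positive in the relevant degrees, they also preserve
simplicity of zeros.
\end{enumerate}

Suppose that $f$ has positive coefficients and simple zeros
$z_1>\cdots>z_p$. Call a real polynomial $g$ \emph{$f$-positive} if
$(-1)^kg(z_k)\geq0$ for all $k$. If $f\preceq g$, then $g$ is $f$-positive.

\begin{lem}\label{lem:transfer}
Let $g$ be $f$-positive, with $\deg g\leq p+1$ and $[t^{p+1}]g\geq0$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
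\item If $g\neq0$ and $g(0)\geq0$, then $f\preceq g$.
\item If $\cM$ is an operator as in \textup{(I3)}, with positive eigenvalues
in degrees at most $p+1$, then $\cM g$ is $\cM f$-positive.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g=cf+c'tf+\sum_kc_k\,tf/(t-z_k)$. The hypotheses say that $c'\geq0$
and $c_k\geq0$, while $c=g(0)/f(0)$. We have $f\preceq tf$ and
$f\preceq tf/(t-z_k)$. Now use (I1) for (a) and (I3) for (b).
\end{proof}

The substitution $t=-1/(4\cos^2\varphi)$, for $0<\varphi<\pi/2$, gives
\begin{equation}\label{eq:cheb}
B_N(t)=|t|^{N/2}\,\mathcal U_N,\qquad
\mathcal U_N=\frac{\sin(N+1)\varphi}{\sin\varphi}.
\end{equation}
In particular, $B_{N-2}\preceq B_{N-1}\preceq B_N\preceq tB_{N-2}$. Comparing
coefficients gives
\begin{gather}
T=\cM_N\widetilde B,\qquad
\widetilde B=(N+e-\theta)B_{N-1}=(N-2\theta)B_N+eB_{N-1},\label{eq:T}\\
\theta(\theta+1)C_N=t(N-1-2\theta)C_{N-1}.\label{eq:shift}
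\end{gather}

\begin{lem}\label{lem:crude}
The zeros $s_1>\cdots>s_q$ of $T$ are simple and negative, and
$(-1)^kC(s_k)\geq3^{-N}$. If $|f(j)|\leq1$ for all integers $0\leq j\leq\nu$,
then
\[
\bigl|\bigl(f(\theta)C\bigr)(s_k)\bigr|\leq3^N|C(s_k)|.
\]
\end{lem}
\begin{proof}
For $1\leq k\leq q$, consider the interval
$k\pi/(N+1)<\varphi<(k+1)\pi/(N+1)$. On it, $(-1)^k\mathcal U_N$ is positive
and has a unique critical point, which is the $k$th zero of
$(N-2\theta)B_N$. The interval also contains $k\pi/N$, which is the $k$th
zero of $B_{N-1}$, and there $(-1)^k\mathcal U_N=1$. By \eqref{eq:T}, the
$k$th zero $z$ of $\widetilde B$ lies between these two points. Hence
$\widetilde B$ and $T$ have simple zeros, and
\[
(-1)^kB_N(z)\geq|z|^{N/2},\qquad |z|\geq\tfrac14.
\]
Since $\binom{N-j}j\leq\binom N{2j}$,
\[
\bigl|\bigl(f(\theta)B_N\bigr)(z)\bigr|\leq B_N(|z|)
\leq\bigl(1+\sqrt{|z|}\bigr)^N\leq3^N|z|^{N/2}.
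\]
Thus $(3^N\pm f(\theta))B_N$ is $\widetilde B$-positive. By
Lemma~\ref{lem:transfer}(b), $(3^N\pm f(\theta))C$ is $T$-positive. This
gives the last assertion. Taking $f$ to be the indicator function of $j=0$
gives $(-1)^kC(s_k)\geq3^{-N}$.
\end{proof}

For a zero $s$ of $T$, define the linear functional
\[
\Lambda(f)=\frac{\bigl(f(\theta)C\bigr)(s)}{C(s)},\qquad
\Lambda_2=\Lambda\bigl(j(j+1)\bigr).
\]
Every inequality for $\Lambda$ below holds at every zero $s$. Call $f$
\emph{admissible} if $\Lambda(f)\geq0$, or equivalently if $f(\theta)C$ is
$T$-positive. Note that $\Lambda(1)=1$, and that $T\preceq C$ by
Lemma~\ref{lem:transfer}(a).

\subsection{Negative poles}
Put $\eta_0=4/(N+3)$.

\begin{lem}\label{lem:edges}
We have $\nu\leq\Lambda(j)\leq\nu+e/2$, and $j(j+1-\eta_0)$ is admissible.
In particular, $\Lambda_2>0$.
\end{lem}
\begin{proof}
Put $\widehat C=\cM_NB_{N-1}$. By \eqref{eq:T},
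\[
\Lambda(j)=\nu+\frac e2\cdot\frac{\widehat C(s)}{C_N(s)}.
\]
The polynomial $\widehat C$ is $T$-positive, because
$T=(N+e-\theta)\widehat C\preceq\widehat C$. So is
$C_N-\widehat C=\cM_N(tB_{N-2})$, because
\[
T\leq C_N\leq\cM_N(tB_{N-2})\leq(\theta+1)\cM_N(tB_{N-2})
=t\,\cM_{N-1}B_{N-2}\leq tT.
\]
Hence $0\leq\widehat C(s)/C_N(s)\leq1$.

Next, $Y_0=(\theta+2)^{-1}T$ is real-rooted by (I3), since
$(j+2)(j+1)!=(j+2)!$. Put $Y=\theta(\theta+1)Y_0$. By (I2) and
\eqref{eq:shift},
\[
T\leq(\theta+1)Y_0\leq Y\leq(\theta+2)Y
=t(N-2-2\theta)C_{N-2}\leq tC_{N-2}\leq tT.
\]
The last step uses $C_{N-2}\leq\cM_{N-1}B_{N-2}\leq T$. Thus $Y$ is
$T$-positive. Finally, \eqref{eq:shift} gives
\[
\theta(\theta+1-\eta_0)C_N
=t(N-1-2\theta)\Bigl(1-\frac{\eta_0}{\theta+2}\Bigr)T
=t\bigl((N-3+2\eta_0)T-2Y\bigr),
\]
and the value of this polynomial at $s$ is $2|s|Y(s)$.
\end{proof}

\begin{lem}\label{lem:admissible}
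Let $0\leq k<l$ be integers with $l\geq2$. Let $0\leq\eta\leq\eta_0$, with
$\eta=0$ if $k\leq1$. Let $c\geq l$ and $\zeta\geq\nu+1$. Then
\[
\frac{j(j+1-\eta)}{(j+k)(j+l)}
\]
is admissible, and it remains so after multiplication by $j+c$, by
$\zeta-j$, or by both.
\end{lem}
\begin{proof}
Every function $f$ occurring in this proof has at most two poles, which are
simple and lie at integers at most $-2$. Its zeros lie in
$(-\infty,0]\cup\{\zeta\}$. The poles can be absorbed into the factorial in
$\cM_N$. For example, when $k\geq2$,
\[
\frac1{(j+1)!\,(j+k)(j+l)}=\frac1{(j+l)!}\prod_{2\leq i<l,\ i\neq k}(j+i).
\]
Hence $f(\theta)C$ is real-rooted by (I2) and (I3). By (I2), each of the
following moves raises $f(\theta)C$ in the order $\leq$: multiplying $f$ by a
factor $j+c'$ with $c'\geq0$; decreasing $c'$ in such a factor to another
nonnegative value; and deleting the factor $\zeta-j$.

Let $f$ be one of the functions in the statement. Start from $1$ or from
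$\zeta-j$. Insert $(j+l)/(j+l)$ and change the numerator to $j+1-\eta$. If
$k\geq1$, insert $(j+k)/(j+k)$ and change the numerator to $j$. Then multiply
by $j+c$ if required. These moves reach $f$.

Starting from $f$, delete $\zeta-j$ if it is present. Change $j+c$ to $j+l$,
or multiply by $j+l$ if $j+c$ is absent. Multiply by $j+k$, and increase
$\eta$ to $\eta_0$. These moves reach $j(j+1-\eta_0)$.

By Lemmas~\ref{lem:edges} and~\ref{lem:transfer}(a), we have $T\leq C$,
$T\leq(\zeta-\theta)C$ and $\theta(\theta+1-\eta_0)C\leq tT$. Therefore
$T\leq f(\theta)C\leq tT$.
\end{proof}

In particular, $j/(j+l)$ and $j(j+1)/(j+l)$ are admissible for every integer
$l\geq2$, and so is $j(\nu+1-j)$. The last of these gives
\begin{equation}\label{eq:L2}
\Lambda_2\leq(\nu+2)\Lambda(j).
\end{equation}

\begin{lem}\label{lem:pieces}
Let $0\leq k<l$ be integers with $l\geq2$, and put
$\pi_{k,l}=j(j+1)/\bigl((j+k)(j+l)\bigr)$. Then
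\begin{equation}\label{eq:lower}
\Lambda(\pi_{k,l})\geq\frac1{2l^2},\qquad
\Lambda(\pi_{k,l})\geq\frac{\Lambda_2}{(\nu+l)(\nu+l+1)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
\Lambda\Bigl(\frac j{j+l}\Bigr)\leq\frac{\Lambda(j)}{l-1},\qquad
\Lambda\Bigl(\frac j{(j+k)(j+l)}\Bigr)\leq\frac{\Lambda(j)}{(k-1)(l-1)}
\quad(k\geq2).
\end{equation}
\end{lem}
\begin{proof}
For $k=0$, the difference $\pi_{0,l}-1/l$ is a positive multiple of
$j/(j+l)$. For $k\geq1$, put
\[
\zeta=(\nu+2)(l-1)^2-1,\qquad \eta=\frac{(k-1)(l-1)}{\zeta+1},\qquad
\kappa=\frac1{\zeta+k+l-1+\eta}.
\]
Then $\zeta\geq\nu+1$, $\eta\leq1/(\nu+2)\leq\eta_0$, and
$1/\kappa\leq2\nu l^2$. The identity
\[
\pi_{k,l}-\kappa j=\kappa\,\frac{j(j+1-\eta)(\zeta-j)}{(j+k)(j+l)}
\]
and Lemma~\ref{lem:admissible} give
$\Lambda(\pi_{k,l})\geq\kappa\nu\geq1/(2l^2)$.

The other three inequalities follow in the same way from the identities
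below. In the first of them we take $\zeta=\nu+1$.
\begin{align*}
(\zeta+k)(\zeta+l)\,\pi_{k,l}-j(j+1)&=(\zeta-j)(j+\zeta+k+l)\,\pi_{k,l},\\
j-\frac{(l-1)j}{j+l}&=\frac{j(j+1)}{j+l},\\
j-\frac{(k-1)(l-1)j}{(j+k)(j+l)}&=(j+k+l-1)\,\pi_{k,l}.\qedhere
\end{align*}
\end{proof}

\subsection{Positive poles}
The next lemma is needed only in case $P$, where $N=D-1$.

\begin{lem}\label{lem:integral}
Let $\omega$ be a polynomial such that
$\widetilde\omega(x)=x^{D/2+2}\omega(x)$ is nondecreasing on $[0,1]$. Put
$R(j)=\int_0^1x^{D+1-j}\omega(x)\d x$. Then
\[
-\tfrac14R(\nu)\Lambda_2\leq\Lambda\bigl(j(j+1)R(j)\bigr)\leq R(\nu)\Lambda_2.
\]
\end{lem}
\begin{proof}
Regard $\mathcal U=\mathcal U_{N-1}$ as a function of $t\leq-1/4$, and put
\[
G=(N-1-2\theta)B_{N-1}=-2|t|^{(N-1)/2}\,\theta\mathcal U.
\]
Let $z$ be a zero of $B_{N-1}$. We have
$(R(\theta+1)G)(z)=\int_0^1x^D\omega(x)G(z/x)\d x$. Integrate by parts, using
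$\mathcal U(z)=0$ and $\widetilde\omega(0)=0$, to obtain
\begin{equation}\label{eq:parts}
\frac{(R(\theta+1)G)(z)}{G(z)}
=\int_0^1\widetilde\omega'(x)\,
\frac{\mathcal U(z/x)}{(\theta\mathcal U)(z)}\d x.
\end{equation}
Let $\varphi$ and $\varphi+\psi$ be the angles of $z$ and $z/x$ in
\eqref{eq:cheb}. Then $\cos(\varphi+\psi)=\sqrt x\cos\varphi$, so
$0\leq\psi\leq(1-\sqrt x)\cot\varphi$. Since $\sin N\varphi=0$ and
$\theta=\frac12\cot\varphi\,\d/\d\varphi$,
\[
\frac{\mathcal U(z/x)}{(\theta\mathcal U)(z)}
=2\tan\varphi\cdot\frac{\sin\varphi}{\sin(\varphi+\psi)}\cdot
\frac{\sin N\psi}N.
\]
For $y\geq0$ we have $-y/4\leq\sin y\leq y$. Hence this quotient lies between
$-\frac12(1-\sqrt x)$ and $2(1-\sqrt x)$. Also
\[
\int_0^12(1-\sqrt x)\,\widetilde\omega'(x)\d x
=\int_0^1x^{-1/2}\widetilde\omega(x)\d x=R(\nu).
\]
Therefore \eqref{eq:parts} lies in $[-R(\nu)/4,R(\nu)]$.

Let $f$ be either $R(\nu)-R(j)$ or $R(j)+R(\nu)/4$. Since
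$G\preceq B_{N-1}$, the polynomial $-G$ is $B_{N-1}$-positive. By what we
have just shown, so is $-f(\theta+1)G$, which has degree at most $q$.
Lemma~\ref{lem:transfer}(b) shows that $-\cM_{N-1}f(\theta+1)G$ is
$T$-positive. By \eqref{eq:shift},
\[
\theta(\theta+1)f(\theta)C_N=t\,\cM_{N-1}f(\theta+1)G.
\]
The zeros of $T$ are negative, so $j(j+1)f(j)$ is admissible.
\end{proof}

\section{Proof of real-rootedness}\label{sec:proof}
Assign weights to the hyperplanes by
\[
w_1=1,\qquad w_l=\frac1{3l^2}\binom{D+l}{D+1}\quad(l\geq2),\qquad
\Omega(M)=\sum_Hw_{\ell(H)}.
\]
Theorems~\ref{thm:main} and~\ref{thm:classes} will follow from one criterion.

\begin{theo}\label{thm:criterion}
There is an absolute constant $K$ such that $P_M$ and $\Gamma_M$ are
real-rooted whenever $d\geq5$, $n\geq Kd$ and
$\Omega(M)\geq\frac74\binom n{d-2}$.
\end{theo}

In this section, $o(1)$ denotes a quantity tending to zero as
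$n/d\to\infty$, uniformly in $d\geq5$ and in the zero $s$. Since
$\binom n{d-2}\geq(n/d)^{d-2}$,
\begin{equation}\label{eq:negligible}
3^d(n+d^7)=o(1)\binom n{d-2}.
\end{equation}
The first two subsections assume $N\geq4$.

\subsection{The hyperplane terms}
\begin{prop}\label{prop:alpha}
For every $l\geq1$, we have $\Lambda(\alpha_l)\geq w_l$.
\end{prop}
\begin{proof}
We may assume $l\geq2$. In case $\Gamma$, the term of $\alpha_l$ with $k=0$
is $1$. Apply \eqref{eq:lower} to the other terms, and use
$\sum_{k<l}\binom{D+k}D=\binom{D+l}{D+1}$.

In case $P$, put $S=\sum_kb_k\Lambda(\pi_{k,l})$. By \eqref{eq:top} and
\eqref{eq:lower},
\[
S\geq\frac1{2l^2},\qquad
S\geq\frac{\Lambda_2}{(\nu+l)(\nu+l+1)}\geq R(\nu)\Lambda_2.
\]
The last step uses $\nu\geq2$. Multiply \eqref{eq:partial} by $j(j+1)$. Its
middle term becomes admissible, and Lemmas~\ref{lem:weight}
and~\ref{lem:integral} apply to its last term. Hence
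\[
\Lambda\bigl(j(j+1)r_l\bigr)\geq S-\tfrac14R(\nu)\Lambda_2
\geq\tfrac34S\geq\frac1{3l^2}.\qedhere
\]
\end{proof}

\subsection{The remaining term}
\begin{prop}\label{prop:beta}
We have $\Lambda(\beta)\leq\bigl(\frac53+o(1)\bigr)\binom n{d-2}$.
\end{prop}
\begin{proof}
In case $\Gamma$, we have $\Lambda(j)=D/2$. The function
\[
\frac{j(j+2k+1)}{(j+k)(j+k+1)}=\frac j{j+k+1}+\frac{(k+1)j}{(j+k)(j+k+1)}
\]
takes values in $[0,1]$ for $j\geq0$. By Lemma~\ref{lem:crude} and
\eqref{eq:negligible}, the constant $d$ and the terms of $\beta$ with
$k\leq6$ contribute $o(1)\binom n{d-2}$. By \eqref{eq:upper}, the other terms
contribute at most
\[
\sum_{k=7}^m\binom{D+k+1}D\frac D{k-1}
=\sum_{k=7}^m\binom{D+k+1}{D-1}\frac{k+2}{k-1}\leq\frac32\binom nD.
\]

In case $P$, put $l=m+1$ and expand $jr_l(j)$ by \eqref{eq:partial}.
Formula~\eqref{eq:b} gives $\binom n{d-1}b_0=n$ and
$\binom n{d-1}b_1\leq2d^2$. By Lemma~\ref{lem:crude}, the terms with $k=0,1$
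contribute at most $3^N(n+2d^2)$ to $\Lambda(\beta)$, which is negligible by
\eqref{eq:negligible}.

For $2\leq k<l/2$ and $l\geq16$, formula~\eqref{eq:b} and $D\geq5$ give
\[
b_k\leq l\prod_{i=1}^{D+k}\frac{k+i}{l-1+i}
\leq l^{-4}(k+5)^5(3/4)^k.
\]
The sum of these $b_k$ is $O(l^{-4})$. For $k\geq l/2$, we have
$(k-1)(l-1)=(1+o(1))(\nu+k)(\nu+l)$. By \eqref{eq:upper}, the terms with
$k\geq2$ and the middle term of \eqref{eq:partial} together contribute at
most
\[
\Lambda(j)\Bigl((1+o(1))\bigl(r_l(\nu)-R(\nu)\bigr)+O(l^{-4})\Bigr)
\]
to $\Lambda(jr_l)$.

For the last term, write $jR(j)=jR(-1)+j(j+1)R_2(j)$. Then
\[
R_2(j)=\int_0^1x^{D+1-j}\omega_2(x)\d x,\qquad
\omega_2(x)=\int_0^1y^{D+2}\omega(xy)\d y,
\]
as one checks on monomials. The function $x^{D/2+2}\omega_2(x)$ is again
nondecreasing. Lemma~\ref{lem:integral} and \eqref{eq:L2} give
\[
\Lambda(jR)\leq\Lambda(j)\Bigl(R(-1)
+\frac{\nu+2}{\nu+1}\bigl(R(\nu)-R(-1)\bigr)\Bigr)
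\leq\Lambda(j)\,\frac{\nu+2}{\nu+1}\,R(\nu).
\]
Combine these estimates with \eqref{eq:top}, the first inequality in
\eqref{eq:upper}, and $\Lambda(j)\leq\nu+1=(d-1)/2$. We obtain
\begin{align*}
\Lambda(\beta)&\leq\binom n{d-1}\frac{d-1}{2l}
\Bigl(1+\frac{\nu+2}\nu+\frac2{\nu(\nu+1)}+o(1)\Bigr)+o(1)\binom n{d-2}\\
&=\Bigl(1+\frac1\nu+\frac1{\nu(\nu+1)}+o(1)\Bigr)\binom n{d-2}.
\end{align*}
Since $\nu\geq2$, this proves the proposition.
\end{proof}

\subsection{The two zeros nearest the origin}
Write $\Phi=1+\phi_1t+\phi_2t^2+\cdots$.

\begin{lem}\label{lem:first-two}
If $n/d$ is sufficiently large, then $\phi_1\geq d^2$ and
$(\phi_1-d^2)^2\geq4\phi_2$.
\end{lem}
\begin{proof}
Let $W$ be the number of hyperplanes, and let $h$ be their largest size.
Putting $j=0$ in \eqref{eq:symbol} shows that $\phi_1$ is $W-n$ or $W-d$.
Applying this to uniform matroids of rank $D$ shows that the linear
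coefficient of $\alpha_{\ell(H)}(\theta)C$ is at most $\binom{|H|}{d-3}$.
Since $\beta(1)\geq0$,
\[
\phi_1\geq W-n,\qquad \phi_2\leq W\binom h{d-3}.
\]
It therefore suffices to prove $W\geq10(n+d^2)$ and $W\geq5\binom h{d-3}$.

Fix a largest hyperplane and a point outside it. Together with this point,
different $(d-2)$-subsets of the hyperplane span different hyperplanes. Thus
$W\geq\binom h{d-2}$. Counting $(d-1)$-subsets gives
$W\geq\binom n{d-1}/\binom h{d-1}$. The product of these bounds is
\[
W^2\geq\binom n{d-1}\frac{d-1}{h-d+2}\geq\binom n{d-2}\geq(n/d)^{d-2}.
\]
As $d\geq5$, this gives $W\geq10(n+d^2)$ when $n/d$ is large.

If $h\geq6d$, then $W\geq\binom h{d-2}\geq5\binom h{d-3}$. If $h<6d$, then
$W\geq(n/d)^{d-1}2^{-6d}$, which exceeds $5\cdot2^{6d}>5\binom h{d-3}$ when
$n/d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $N\leq3$, then $\deg\Phi\leq2$ and Lemma~\ref{lem:first-two} suffices.
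Let $N\geq4$. We have
\begin{equation}\label{eq:reciprocal}
\sum_k\frac1{|s_k|}=\frac{T'(0)}{T(0)}=\frac{(N-2)(N-1+e)}2\leq d^2.
\end{equation}
By \eqref{eq:symbol}, Lemma~\ref{lem:crude}, and
Propositions~\ref{prop:alpha} and~\ref{prop:beta}, every zero $s$ of $T$
satisfies
\[
\frac{\Phi(s)}{sC(s)}\geq\Omega(M)
-\Bigl(\frac53+o(1)\Bigr)\binom n{d-2}-3^Nd^2.
\]
For large $K$ this is positive. Hence $\Phi(s_k)$ has sign $(-1)^{k+1}$, and
$\Phi$ has a zero in each interval $(s_{k+1},s_k)$. We have
$\deg\Phi\leq q+2$. If equality holds, then the leading coefficient is
positive, and $\Phi$ has another zero in $(-\infty,s_q)$. In either case
\[
\Phi=(1+c_1t+c_2t^2)\,\Phi_0,
\]
where $c_1,c_2$ are real, $\Phi_0(0)=1$, the zeros of $\Phi_0$ are negative,
and the $k$th of them is less than $s_k$. By \eqref{eq:reciprocal},
$\Phi_0'(0)\leq d^2$. Therefore $c_1\geq\phi_1-d^2\geq0$, and consequently
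$c_2\leq\phi_2$. Lemma~\ref{lem:first-two} now gives $c_1^2\geq4c_2$.
\end{proof}

\subsection{Verification of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lines of $M/F$ correspond to the hyperplanes containing $F$. Hence
$\sum_H\binom{|H|}{d-3}=\delta(M)(d-2)\binom n{d-2}$. With $l=\ell(H)$,
\[
w_l\geq\frac1{3l^2}\binom{|H|}{d-1}
\geq\frac1{3(d-1)(d-2)}\binom{|H|}{d-3}.
\]
Thus $\Omega(M)\geq\delta(M)\binom n{d-2}/(3(d-1))\geq2\binom n{d-2}$, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
In case (iii), use $w_l\geq1/3$. In case (ii), we have
$\ell(H)^2\leq n/(7d)$ for every $H$, so
\[
\Omega(M)\geq\frac{7d}{3n}\binom n{d-1}\geq2\binom n{d-2}.
\]

In case (i), let $H$ be a largest hyperplane, and put $p=n-|H|$. If $p=1$,
then $M$ is the direct sum of a uniform matroid and a coloop, and the result
follows from~\cite{Zhang,XZz}.

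Suppose $2\leq p\leq n/(100d)$. Let $F\subset H$ have $d-2$ elements, and let
$x\notin H$. Then $F\cup\{x\}$ is a hyperplane unless $F\cup\{x,y\}$ is
dependent for some other $y\notin H$. For fixed $x$ and $y$, no two such sets
$F$ share $d-3$ elements, since otherwise $x$ would lie in $H$. There are
therefore at most $\binom{|H|}{d-2}/(|H|-d+3)$ of them. Counting only the
hyperplanes of size $d-1$, we obtain
\[
\Omega(M)\geq p\binom{n-p}{d-2}\Bigl(1-\frac p{|H|-d+3}\Bigr)
\geq2(0.99)^2\binom n{d-2},
\]
and Theorem~\ref{thm:criterion} applies.

Finally, suppose $p>n/(100d)$, and put $v=n-d+3$. We may take the field to be
$\mathbb C$. Langer's inequality~\cite{Langer,deZeeuw} states that if at most
$2v/3$ of $v$ points in the complex projective plane are collinear, then the
lines $L$ that they span satisfy $\sum_L|L|\geq v(v+3)/3$. Since
$\sum_L|L|(|L|-1)=v(v-1)$, the Cauchy--Schwarz inequality then gives at least
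$v^2/12$ lines.

Two hyperplanes with more than $2v/3+d-3$ elements would share more than
$d-2$ elements. Thus only $H$ can be that large, and $M/F$ has at least
$v^2/12$ lines for every $(d-3)$-subset $F\not\subset H$. The proportion of
such subsets is at least $1-(1-p/n)^{d-3}\geq1/300$. Hence
$\delta(M)\geq v/3600\geq6d$ when $K$ is large, and Theorem~\ref{thm:main}
applies.
\end{proof}

\section{Steiner systems with large blocks}\label{sec:steiner}
We obtain the counterexamples of Theorem~\ref{thm:steiner} by relaxing some
of the blocks. Define two functions of $j$ by
\[
(f,g)=
\begin{cases}
\Bigl(j(j+1)\dfrac{a+1}{a-1},\ \dfrac{ja}{a-1}\Bigr)&\text{in case $P$},\\[8pt]
\Bigl(j(j+1)\dfrac{D+1}{D-1},\ \dfrac{j(D+1)}D\Bigr)&\text{in case $\Gamma$}.
\end{cases}
\]

\begin{lem}\label{lem:pencil}
Let $d$ be sufficiently large and $1\leq\delta\leq d/8$. Put
$V=(\delta f(\theta)-2g(\theta))C$. Then $\varepsilon C+V$ has nonreal zeros
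for some $\varepsilon>0$.
\end{lem}
\begin{proof}
The coefficients of $C(x/d^2)$ are at most $4/(j!(j+1)!)$, and as
$d\to\infty$ they converge to those of
\[
\mathcal B(x)=\sum_{j\geq0}\frac{x^j}{j!\,(j+1)!}.
\]
We have $\mathcal B(-y^2/4)=2J_1(y)/y$, where $J_1$ is the Bessel function.
The largest zero of $\mathcal B$ is therefore simple and equal to $-x_1$,
with $x_1=3.67\ldots<4$. Let $z$ be the largest zero of $C$. Then
$d^2z\to-x_1$ and $(\theta C)(z)\to-\kappa$, where
$\kappa=x_1\mathcal B'(-x_1)>0$.

Comparing consecutive coefficients of $C$ gives $f(\theta)C=t\,u(\theta)C$,
where $u(j)$ is $(N-2j)(N-1-2j)$ times
\[
\frac{a(a+1)}{(a-1)(a-2)}\quad\text{in case $P$},\qquad
\frac{D+1}{D-1}\quad\text{in case $\Gamma$}.
\]
In both cases $u(0)\sim d^2$, and $u(j)=u(0)\bigl(1-4j/d+O(j^2/d^2)\bigr)$
uniformly for integers $0\leq j\leq\nu$. Also $g(j)=j(1+O(1/d))$. Since
$C(z)=0$,
\[
V(z)=\kappa\Bigl(2-\frac{4x_1\delta}d\Bigr)+o(1)
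\geq\kappa\Bigl(2-\frac{x_1}2\Bigr)+o(1)>0\qquad(d\to\infty).
\]
On the other hand, $V(0)=0$, and $V'(0)>0$ because $f(1)>2g(1)$.

Thus $-V/C$ vanishes at $0$, is positive just to the left of $0$, and tends
to $-\infty$ at the left end of $(z,0)$. It attains a positive maximum
$\varepsilon_0$ at an interior point $t_0$. For $\varepsilon$ slightly larger
than $\varepsilon_0$, the equation $-V/C=\varepsilon$ has at least two
complex solutions near $t_0$, and none of them is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Fix $d$. Pass to a sequence of systems with $n\to\infty$ whose densities
converge to some $\delta\in[1,d/8]$. With $l=k-D$, formula
\eqref{eq:steiner-density} gives $n/l^2\to\delta$.

Replacing a block by all its $(d-1)$-subsets gives another paving matroid.
Each replacement increases the proportion of $(d-1)$-subsets that are
hyperplanes by $\binom k{d-1}/\binom n{d-1}=o(1/n)$. We can therefore replace
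blocks so that this proportion is $(\varepsilon+o(1))/n$, where $\varepsilon$
is given by Lemma~\ref{lem:pencil}. Call the resulting matroid $M$.

For a fixed integer $1\leq j\leq\nu$, the sum \eqref{eq:q} gives
\[
q_l(j)\sim l^{-a-1}\sum_{i<l}i^{a-2}\sim\frac1{(a-1)l^2}\qquad(l\to\infty).
\]
Together with the formulas of Proposition~\ref{prop:symbol}, this shows that
in both cases
\[
\frac{l^2\alpha_l(j)}{\binom k{d-1}}\to f(j),\qquad
\frac{n\beta(j)}{\binom n{d-1}}\to2g(j).
\]
These limits also hold at $j=0$, where $\alpha_l=1$ and $\beta\leq n$. By
\eqref{eq:symbol},
\[
\frac n{\binom n{d-1}}\,\Phi\longrightarrow t(\varepsilon C+V)
\]
coefficientwise. The limit has nonreal zeros, so by Hurwitz's theorem $\Phi$
has nonreal zeros for all large members of the sequence.
\end{proof}

\appendix
\section{Monotonicity of the weight}\label{app:weight}
\begin{proof}[Proof of Lemma~\ref{lem:weight}]
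Put $p=D/2+2$. Let $\mu$ be the image of the measure $v^{D+1}(1-v)^2\d v$
under $u=v(1-v)$. By \eqref{eq:omega},
\[
\omega(x)=(l-1)\int(1-xu)^{l-2}\d\mu(u).
\]
For $l=2$ this is constant. For $l\geq3$, the convex function
$(1-y)_+^{l-2}$ is a nonnegative mixture of the functions $(1-y/y_0)_+$ with
$0<y_0\leq1$. It is therefore enough to prove that
$x^p\int(1-xu)_+\d\mu(u)$ is nondecreasing for all $x>0$. Its derivative is
$x^pE(1/x)$, where
\[
E(w)=\int_{u<w}\bigl(pw-(p+1)u\bigr)\d\mu(u).
\]
We show that $E\geq0$.

The measure $\mu$ is supported on $[0,1/4]$. With $y=\sqrt{1-4u}$, its
density is $u^2\rho(u)$, where
\[
\rho=\frac{(1+y)^{D-1}+(1-y)^{D-1}}{2^{D-1}y}
=2^{2-D}\sum_k\binom{D-1}{2k}y^{2k-1}.
\]
For $0<u<1/4$, we have $E''(u)=u^2\bigl((p-3)\rho-u\rho'\bigr)$. This is a
positive multiple of
\[
\sum_k\binom{D-1}{2k}\bigl((D-1-2k)y^{2k+2}+(2k-1)y^{2k}\bigr).
\]
The constant term of this polynomial is $-1$, and its other coefficients are
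nonnegative. Hence $E$ is first convex and then concave on $[0,1/4]$. Since
$E(0)=E'(0)=0$, and $E$ increases for $w\geq1/4$, it remains to check that
$E(1/4)\geq0$.

The mean of $u$ under the normalized measure $\mu$ is
$3(D+2)/\bigl((D+5)(D+6)\bigr)$, and $p/(p+1)=(D+4)/(D+6)$. The required
inequality is therefore $12(D+2)\leq(D+4)(D+5)$, or $(D-4)(D+1)\geq0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BB} J.~Borcea and P.~Br\"and\'en, P\'olya--Schur master theorems for
circular domains and their boundaries, \emph{Ann. of Math.} 170 (2009).

\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot and B.~Wang,
Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem{BV} T.~Braden and A.~Vysogorets, Kazhdan--Lusztig polynomials of
matroids under deletion, \emph{Electron. J. Combin.} 27 (2020).

\bibitem{Branden} P.~Br\"and\'en, Unimodality, log-concavity, real-rootedness
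and beyond, in \emph{Handbook of Enumerative Combinatorics}, CRC Press, 2015.

\bibitem{CL} R.~Cheng and S.~Liu, Kazhdan--Lusztig polynomials of matroids
need not be unimodal, arXiv:2607.24186.

\bibitem{EPW} B.~Elias, N.~Proudfoot and M.~Wakefield, The Kazhdan--Lusztig
polynomial of a matroid, \emph{Adv. Math.} 299 (2016).

\bibitem{FMSV} L.~Ferroni, J.~P. Matherne, M.~Stevens and L.~Vecchi,
Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology,
\emph{Adv. Math.} 449 (2024).

\bibitem{FNV} L.~Ferroni, G.~D. Nasr and L.~Vecchi, Stressed hyperplanes and
Kazhdan--Lusztig $\gamma$-positivity for matroids, \emph{Int. Math. Res.
Not.} (2023).

\bibitem{GLXYZ} A.~L.~L. Gao, L.~Lu, M.~H.~Y. Xie, A.~L.~B. Yang and
P.~B. Zhang, The Kazhdan--Lusztig polynomials of uniform matroids,
\emph{Adv. in Appl. Math.} 122 (2021).

\bibitem{GPY} K.~Gedeon, N.~Proudfoot and B.~Young, Kazhdan--Lusztig
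polynomials of matroids: a survey of results and conjectures, \emph{S\'em.
Lothar. Combin.} 78B (2017).

\bibitem{Langer} A.~Langer, Logarithmic orbifold Euler numbers of surfaces
with applications, \emph{Proc. London Math. Soc.} 86 (2003).

\bibitem{PXY} N.~Proudfoot, Y.~Xu and B.~Young, The $Z$-polynomial of a
matroid, \emph{Electron. J. Combin.} 25 (2018).

\bibitem{XZz} M.~H.~Y. Xie and P.~B. Zhang, Real-rootedness of the
$Z$-polynomials of sparse paving matroids and strict interlacing for uniform
matroids, arXiv:2609.07636.

\bibitem{XZu} M.~H.~Y. Xie and Z.-R. Zhang, Unimodality of Kazhdan--Lusztig
polynomials of sparse paving matroids, arXiv:2609.40084.

\bibitem{deZeeuw} F.~de Zeeuw, Spanned lines and Langer's inequality,
arXiv:1802.08015.

\bibitem{Zhang} P.~B. Zhang, Real-rootedness of Kazhdan--Lusztig polynomials
of sparse paving matroids, arXiv:2610.07099.
\end{thebibliography}
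\end{document}
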